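\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\st}{\mathrm{st}}

\title{Oscillating speeds of finitely defined graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The speed of a class of graphs counts its members on $n$ labelled vertices.
Scheinerman and Zito asked whether, for a hereditary class, the logarithm of
the speed divided by $n\log n$ must have a limit. The known counterexamples
are obtained by forbidding infinitely many graphs. We show that the limit can
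fail to exist even for a class defined by finitely many forbidden induced
subgraphs. Moreover, no algorithm decides from the forbidden subgraphs whether
the limit exists, or approximates the upper limit within an additive constant.
\end{abstract}

\section{Introduction}

The \emph{speed} of a class $\calP$ of graphs is the function
$n\mapsto|\calP_n|$, where $\calP_n$ is the set of graphs in $\calP$ with
vertex set $\{1,\dots,n\}$. The class is \emph{hereditary} if it is closed
under taking induced subgraphs. Scheinerman and Zito~\cite{SZ94} discovered
that the speeds of hereditary classes fall into a few separate ranges. They
asked, among other things, whether the ratio
\[
  \xi_\calP(n)=\frac{\log|\calP_n|}{n\log n},
\]
which we call the \emph{exponent} of $\calP$, always has a limit.

Both slow and fast classes grow regularly. Balogh, Bollob\'as and
Weinreich~\cite{BBW00,BBW05} proved that the exponent of an infinite
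hereditary class tends to $1-1/k$ for a positive integer $k$, unless the speed
is eventually at least the Bell number. At the other end,
Alekseev~\cite{Ale93} and Bollob\'as and Thomason~\cite{BT97} proved that
$\log|\calP_n|/n^2$ always converges. Between these ranges the answer to the
question is negative: Balogh, Bollob\'as and Weinreich~\cite{BBW01}
constructed hereditary classes whose exponent oscillates. They choose a
rapidly increasing sequence of integers and limit the number of edges spanned
by vertex sets of those sizes. The sizes at which the speed drops are thus
written into an infinite list of forbidden graphs.

This leaves open the case of \emph{finitely defined} classes, those given by
finitely many forbidden induced subgraphs. The definition of such a class
mentions no large numbers, and one might expect its speed to be regular and to
be computable, in broad terms, from the list. At the two ends of the scale
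this is so. The limit of $\log|\calP_n|/n^2$ is determined by a colouring
parameter of the forbidden graphs, and Atminas et al.~\cite{ACFL16} give an
algorithm that decides whether the speed reaches the Bell number. Some
structural properties of finitely defined classes are known to be undecidable,
such as the joint embedding property~\cite{Bra19}. To our knowledge, however,
no finitely defined class with a divergent exponent was known.

Here we answer the question for finitely defined classes.
Corollary~\ref{cor:osc} gives such a class with
\[
  \liminf_{n\to\infty}\xi_\calP(n)<\limsup_{n\to\infty}\xi_\calP(n)<\infty ,
\]
and the difference can be made as large as we wish. Corollary~\ref{cor:und}
shows that convergence of the exponent is undecidable, and that its upper
limit cannot be approximated by an algorithm.

The plan is to make a class rich only at sizes selected by a computation. For
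arbitrary first-order sentences, control over the sizes of models is familiar
from the theory of spectra. We use the form given by Dawar and
Kopczy\'nski~\cite{DK17}, in which the whole run of a queue machine is
described by a successor relation and one monotone correspondence between the
positions of the two heads. The difficulty is that forbidden subgraphs cannot
require any vertex to exist. A computation stored on a few vertices can be
deleted with no effect on the exponent. We therefore store it on the
\emph{levels} of a tree whose leaves are the vertices, so that each step is
witnessed by many pairs of vertices. Expanders acting on the tree ensure that
a structure with many edges realises all the levels, one after another
(Theorem~\ref{thm:rigid}). Expanders built level by level over a tree were
also used by Adler, K\"ohler and Peng~\cite{AKP21} to obtain a first-order
property that is not testable. Theorems~\ref{thm:lower} and~\ref{thm:upper}
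turn our construction into lower and upper bounds on the speed of a class of
coloured graphs, and Section~\ref{sec:colours} removes the colours.

\section{Preliminaries}

Graphs are finite and simple, classes are closed under isomorphism, and
$[n]=\{1,\dots,n\}$. A \emph{coloured graph} is a graph with an arbitrary map
from its vertices to a fixed finite set of colours. Speed and exponent are
defined for classes of coloured graphs just as for graphs.

\subsection{Local classes}

A class is \emph{$R$-local} if a graph belongs to it exactly when all its
induced subgraphs with at most $R$ vertices do. The finitely defined classes
are those that are $R$-local for some $R$. The union of an $R$-local class and
an $R'$-local class is $(R+R')$-local.

A \emph{threshold relation} between finite sets $A$ and $B$ is a relation of
the form $\{(x,y): f(x)\le f'(y)\}$, for real-valued functions $f$ and $f'$. A
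bipartite graph whose edges form a threshold relation is a \emph{chain graph}.
Equivalently, the neighbourhoods of the vertices on one side are nested, which
is a condition on four vertices at a time. In a chain graph with at most $n$
vertices we may take $f$ and $f'$ to have values in $[n]$.

\begin{prop}\label{prop:count}
Fix a real $\beta>0$ and an integer $K\ge1$.
\begin{enumerate}
\item At most $n^{(\beta+o(1))n}$ graphs on $[n]$ have at most $\beta n$ edges.
\item There are at least $f^{(K-o(1))f}$ bipartite graphs of maximum degree at
most $K$ between two given sets of size $f$.
\end{enumerate}
In particular, for an integer $a\ge1$, the exponent of the class of graphs of
maximum degree at most $2a$ tends to $a$.
\end{prop}

\begin{proof}
The first number is at most
$\sum_{i\le\beta n}\binom{n^2}{i}\le(\mathrm{e}n/\beta)^{\beta n}$ for large
$n$. For the second, take $K$ disjoint subsets of size $\lfloor f/K\rfloor$ on
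each side, and choose a perfect matching between each subset on the left and
each on the right. This gives $(\lfloor f/K\rfloor!)^{K^2}$ graphs.
\end{proof}

\subsection{Queue machines}

We use a deterministic form of the queue machines in~\cite{DK17}, with the
control state stored in the last letter written. A \emph{queue machine}
consists of a finite alphabet $\Lambda$, a start letter $\omega_1$, a set of
\emph{marked} letters and a table
$\delta:\Lambda\times\Lambda\to\Lambda\times\{0,1\}$. It determines an
infinite word $\omega_1\omega_2\cdots$ and a function $r$, the position of the
read head, by
\[
  r(1)=1,\qquad
  \bigl(\omega_{j+1},\,r(j+1)-r(j)\bigr)=\delta(\omega_{r(j)},\omega_j).
\]
Thus $r$ is non-decreasing and $r(j)\le j$. We write $S$ for the set of $j$
such that $\omega_j$ is marked, and call $S$ \emph{thin} if
$|S\cap[x]|=o(\log x)$.

\begin{prop}\label{prop:queue}
From an index of a recursively enumerable set $W$ one can compute a queue
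machine for which $S$ is thin, and $S$ is infinite if, and only if, $W$ is.
\end{prop}

\begin{proof}
Take a Turing machine with a one-way infinite tape that never halts and
enumerates $W$. On finding the $i$th element, it counts up to $2^{2^i}$ and
then passes once through a special state. Let $C_j$ be the contents of the
first $j+2$ cells after $j$ steps, with the state recorded in the scanned
cell. Each symbol of $C_{j+1}$ other than the last is determined by three
consecutive symbols of $\#C_j\#$, and the last is blank. So a queue machine
can write $\#C_0\#C_1\#\cdots$, one symbol per step, keeping the last two
symbols read in its finite control. We mark each $\#$ that closes a
configuration containing the special state. The $i$th marked position is at
least $2^{2^i}$.
\end{proof}

\subsection{Expanders}

Let $\Sigma=\{0,\dots,31\}^2$ and $q=|\Sigma|=1024$. We read a word
$u\in\Sigma^i$ as a vector in $\{0,\dots,32^i-1\}^2$, written in base $32$
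with the least significant digit first. An affine bijection $g(v)=Mv+v_0$ of
$\bbZ^2$ then permutes $\Sigma^i$, by reduction modulo $32^i$. These
permutations commute with taking prefixes, so they preserve the first position
at which two words differ.

They are also computed by finite automata (see~\cite{BS98}). Indeed, the
\emph{carry} $z=\lfloor g(u)/32^i\rfloor$ takes finitely many values, the last
letter of the image of $u\sigma$ is $(z+M\sigma)\bmod 32$, and the carry of
$u\sigma$ is $\lfloor(z+M\sigma)/32\rfloor$.

We need the following estimate for the expanders of Margulis~\cite{Mar73}; see
also~\cite[Theorem~8.2]{HLW06}.

\begin{thm}[Gabber and Galil~\cite{GG81}]\label{thm:gg}
For every $N$, consider the $8$-regular multigraph on $(\bbZ/N\bbZ)^2$ given
by the four maps sending $(x,y)$ to
\[
 (x+2y,y),\quad(x+2y+1,y),\quad(x,y+2x),\quad(x,y+2x+1)
\]
and their inverses. Its second largest eigenvalue is at most $5\sqrt2$.
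\end{thm}

Put $\Omega_i=\Sigma^i\times\Sigma^i$. The components $x^1,x^2$ of
$x\in\Omega_i$ are its two \emph{tracks}. We write $\mu$ for the uniform
probability measure on $\Omega_i$. A pair of affine bijections acts on
$\Omega_i$ track by track. For a list $\Gamma$ of such pairs, $\Gamma^\pm$ is
the list, twice as long, of its entries and their inverses. Repeated entries
of a list are treated as distinct.

\begin{lem}\label{lem:mix}
There is a finite list $\Gamma$ with the following property for all $i\ge1$.
Let $W,O\subseteq\Omega_i$ with $W\neq\emptyset$. If every $u\in W$ has
$\gamma(u)\in O$ for at least a fraction $\beta$ of the $\gamma\in\Gamma^\pm$,
then
\[
  \mu(O)\ge\beta-\frac{1}{100q\sqrt{\mu(W)}} .
\]
\end{lem}

\begin{proof}
Take the eight maps of Theorem~\ref{thm:gg} and eight copies of the identity.
The operator $A$ that averages a function on $\Sigma^i$ over these sixteen
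maps is symmetric, and has norm at most $0.95$ on functions of mean zero.
Choose $j$ with $0.95^j\le 1/(100q)$, and let $\Gamma$ list all pairs of
products of $j$ of the sixteen maps. The averaging operator of $\Gamma$ is
$B=A^j\otimes A^j$. As $B$ is symmetric, it is also the averaging operator of
$\Gamma^\pm$. Hence
\[
 \beta\mu(W)\le\langle 1_W,B1_O\rangle
 \le\mu(W)\mu(O)+\frac{\sqrt{\mu(W)}}{100q}. \qedhere
\]
\end{proof}

We fix this list $\Gamma$. The \emph{state} $\st(u)$ of a word $u\in\Sigma^*$
is the tuple of its carries for all the affine maps occurring in $\Gamma^\pm$.
There are finitely many states. The state $\st(u)$ and a letter $\sigma$
determine $\st(u\sigma)$, and also the last letter of $g(u\sigma)$ for each of
these maps $g$.

\section{Basic structure}\label{sec:basic}

We fix a queue machine until the end of Section~\ref{sec:upper}. We first
describe structures in which every pair of points carries a label from a
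finite set, and then encode them in coloured graphs.

\subsection{Labels and charts}

A \emph{frame} is a triple $(d,w,\rho)$ with $d\ge1$, $w\in\Lambda^d$ and
$\rho:[d]\to[d]$, such that $w_1=\omega_1$, $\rho(1)=1$ and $w_d$ is marked. A
position $J<d$ is \emph{correct} if
\[
 \bigl(w_{J+1},\,\rho(J+1)-\rho(J)\bigr)=\delta(w_{\rho(J)},w_J).
\]
For $d\in S$, the restrictions of $\omega$ and $r$ to $[d]$ form the
\emph{true frame} of length $d$. All its positions $J<d$ are correct.

For $x,y\in\Omega_d$ and $k\in\{1,2\}$, let $s_k(x,y)$ be the first position
at which $x^k$ and $y^k$ differ, or $\infty$ if they are equal.

\begin{defi}\label{def:label}
Given a frame $(d,w,\rho)$, the \emph{label} of a pair $(x,y)$ of elements of
$\Omega_d$ records the following.
\begin{enumerate}
\item The first letters of $x^1$ and $x^2$.
\item For each track $k$, whether $s=s_k(x,y)$ is finite. If it is, the label
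also records the parity of $s$, the \emph{machine letter} $w_s$, the state
$\st(x^k_1\cdots x^k_{s-1})$, the \emph{current letter} $x^k_s$ and the
\emph{next letter} $x^k_{s+1}$. The next letter is $\bot$ if $s=d$.
\item If $s_1=s_1(x,y)$ and $s_2=s_2(x,y)$ are both finite, whether $s_1=s_2$
and whether $s_1=\rho(s_2)$.
\end{enumerate}
\end{defi}

The labels come from a finite set that does not depend on the frame. The next
lemma lets us store them at a bounded cost in the exponent.

\begin{lem}\label{lem:threshold}
One can compute an integer $m$ and a map $\mathrm{dec}$ from $\{0,1\}^m$ to
labels with the following property. For each $d\in S$ there are threshold
relations $\preceq_1,\dots,\preceq_m$ on $\Omega_d$ such that the label of
$(x,y)$ in the true frame is obtained by applying $\mathrm{dec}$ to the truth
values of $x\preceq_1y,\dots,x\preceq_my$.
\end{lem}

\begin{proof}
A condition on $x$ alone is a threshold relation, which takes care of item~1.

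Let $F$ be any map from $\Omega_d$ to words of a common length over a finite
alphabet $\Theta$. Each linear order on $\Theta$ gives the threshold relation
``$F(x)$ is lexicographically at most $F(y)$''. If $F(x)=F(y)$, all these
relations hold. If the words first differ in letters $\alpha$ and $\alpha'$,
they hold for exactly the orders in which $\alpha<\alpha'$, and this set of
orders determines $(\alpha,\alpha')$. So $|\Theta|!$ threshold relations
determine the letters at the first difference.

For item~2 on track $k$, let
$e_i=(x^k_i,\ \st(x^k_1\cdots x^k_{i-1}),\ \omega_i,\ i\bmod2)$ for $i\in[d]$,
and $e_i=\bot$ for other $i$. Apply the previous paragraph to the two words
\[
 (e_0,e_1)(e_2,e_3)\cdots\qquad\text{and}\qquad(e_1,e_2)(e_3,e_4)\cdots,
\]
each taken with $d+1$ blocks. If $s$ is finite, then for exactly one of the
two words the first differing blocks differ in their first entries. That block
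of $x$ is $(e_s,e_{s+1})$, which contains all we need.

For item~3 it suffices to determine whether $s_1\le\varphi(s_2)$, for each of
the four non-decreasing functions $\varphi(j)=j,\ j-1,\ r(j),\ r(j)-1$. Tag
each letter of $x$ with its track, and merge the two tracks so that $x^1_i$
precedes $x^2_j$ exactly when $i\le\varphi(j)$. The merged words of $x$ and
$y$ first differ on track~1 if, and only if, $s_1\le\varphi(s_2)$.
\end{proof}

\begin{defi}\label{def:system}
A \emph{system} is a finite set $X$ of \emph{points}, with a label for each
ordered pair of points and, for each $\gamma\in\Gamma$, a set of ordered pairs
called \emph{$\gamma$-edges}. A \emph{chart} on $A\subseteq X$ is a frame
$(d,w,\rho)$ together with a map $h:A\to\Omega_d$, not necessarily injective,
such that for all $x,y\in A$:
\begin{itemize}
\item the label of $(x,y)$ is that of $(h(x),h(y))$;
\item if $(x,y)$ is a $\gamma$-edge, then $h(y)=\gamma(h(x))$;
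\item if $J=s_2(h(x),h(y))$ is less than $d$, then $J$ is correct.
\end{itemize}
The system is \emph{consistent} if every set of at most $12$ points has a
chart.
\end{defi}

Deleting points or edges preserves consistency. Two points are \emph{tied} if
their label says that $s_1=s_2=\infty$. In a consistent system this is an
equivalence relation. By a $\gamma^{-1}$-edge we mean the reverse of a
$\gamma$-edge.

It is decidable whether a given set of points has a chart. The words $w$ and
$h(x)$ can be coded by finite sets of integers, and the states and the maps
$\gamma$ are given by finite automata. The only values of $\rho$ that matter
are those at $1$, $J$ and $J+1$, for the at most $|A|^2$ positions
$J=s_2(h(x),h(y))$. So the existence of a chart is a sentence of the weak
monadic theory of one successor, which is decidable~\cite{Buc60}. This is our
reason for allowing frames other than the true ones.

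\subsection{A class of coloured graphs}

Choose $c\ge\max(m,3)$ with $c(c-1)\ge 2c-1+|\Gamma|$. By repeating relations
we may assume that $m=c$. There are $2c$ \emph{roles}, namely
$L_1,\dots,L_c$ and $R_1,\dots,R_c$. The pairs $(L_i,R_i)$ are \emph{dense},
and the pairs $(L_i,R_j)$ with $i\ne j$ are \emph{sparse}. The sparse pairs
form a connected $(c-1)$-regular graph on the roles, and we fix a spanning
tree $T$ of it. To each $\gamma\in\Gamma$ we assign a sparse pair of its own,
outside $T$.

Let $K$ be a positive integer, to be chosen at the end, and put
\[
 \theta=\frac1{100c^3},\qquad t=\frac8\theta,\qquad D=48t,\qquad
 \kappa=\frac{K(c-1)D}{2}.
\]
Note that $\theta$, $t$ and $D$ do not depend on $K$.

A \emph{colour} is a $D$-tuple of roles. A \emph{line} in \emph{direction}
$\tau\in[D]$ is a set of $2c$ colours that agree outside coordinate $\tau$. We
identify the colours of a line with the roles, through that coordinate. So
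each line contains dense and sparse pairs of colours, and two distinct colours
lie in at most one common line. The \emph{vertices of a line}, in a coloured
graph, are those whose colour lies in it.

A \emph{probe} in a line is a choice of one vertex of each of its $2c$
colours, such that the two vertices at the ends of each edge of $T$ are
adjacent. The probes in a line form a system, as follows. The label of
$(P,P')$ is $\mathrm{dec}(b_1,\dots,b_c)$, where $b_i$ says whether the
$L_i$-vertex of $P$ is adjacent to the $R_i$-vertex of $P'$. If $(L_i,R_j)$ is
the pair assigned to $\gamma$, then $(P,P')$ is a $\gamma$-edge when the
$L_i$-vertex of $P$ is adjacent to the $R_j$-vertex of $P'$.

\begin{defi}\label{def:class}
$\calC$ is the class of coloured graphs satisfying the following conditions.
\begin{enumerate}
\item[(C1)] The edges between a dense pair of colours form a chain graph. The
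edges between a sparse pair, called \emph{sparse edges}, form a graph of
maximum degree at most $K$. There are no other edges.
\item[(C2)] The system of probes of each line is consistent.
\item[(C3)] If $v$ and $v'$ are distinct vertices of the same colour, there
are fewer than $t$ directions in which some probe containing $v$ is tied with
some probe containing $v'$.
\end{enumerate}
\end{defi}

A violation of any of these conditions involves a bounded number of vertices.
So $\calC$ is $R$-local for some $R$, and both $R$ and the forbidden coloured
graphs can be computed from the queue machine and $K$. A member of $\calC$ with
$n$ vertices has at most $\kappa n$ sparse edges.

\section{Lower bound: many graphs via marked positions}

A marked position gives graphs in $\calC$ with almost $\kappa n$ sparse edges.
Each such edge is constrained in only one direction, and this leaves enough
freedom for it to contribute almost $\log n$ bits to the speed.

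\begin{thm}\label{thm:lower}
If $S$ is infinite, then $\limsup_n\xi_\calC(n)\ge(1-\theta/8)\kappa$.
\end{thm}

\begin{proof}
Take $d\in S$ with $q^{2d}\ge D$. Identify $\Omega_d$, by any bijection, with
the field of order $q^{2d}$, and choose distinct elements
$\alpha_1,\dots,\alpha_D$ in it. Our vertices are the pairs consisting of a
colour and a polynomial of degree less than $t$ over this field. Their number
is $n=(2c)^Dq^{2dt}$. For a vertex $v$, let $p_\tau(v)\in\Omega_d$ be the
value of its polynomial at $\alpha_\tau$. Within each colour, every fibre of
$p_\tau$ has size $f=q^{2d(t-1)}$.

Consider a line in direction $\tau$. We join a vertex $v$ of role $L_i$ to a
vertex $v'$ of role $R_i$ when $p_\tau(v)\preceq_ip_\tau(v')$. For a sparse
pair $(L_i,R_j)$, let $\gamma$ be the entry of $\Gamma$ assigned to it, or the
identity if there is none. For each $u\in\Omega_d$ we place an arbitrary
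bipartite graph of maximum degree at most $K$ between the $L_i$-vertices with
$p_\tau=u$ and the $R_j$-vertices with $p_\tau=\gamma(u)$.

Every graph so obtained is in $\calC$. Condition (C1) holds because each
$\gamma$ is a permutation. The pairs in $T$ carry the identity, so $p_\tau$ is
constant on each probe in direction $\tau$. Sending a probe to this constant
gives a chart, with the true frame, on the set of all probes of the line. This
proves (C2). It also shows that vertices in tied probes have the same value of
$p_\tau$. Distinct polynomials of degree less than $t$ agree at fewer than $t$
points, and (C3) follows.

There are $nD(c-1)/(2f)$ pairs of fibres, and the choices for them are
independent. By Proposition~\ref{prop:count}, as $d$ grows,
\[
 |\calC_n|\ge f^{(1-o(1))\kappa n}=n^{(1-1/t-o(1))\kappa n}.
\]
Finally, $1/t=\theta/8$.
\end{proof}

\section{Upper bound: marked positions via many edges}\label{sec:upper}

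We now show that a graph in $\calC$ can have almost $\kappa n$ sparse edges
only if $\log n$ is within a constant factor of a member of $S$. A consistent
system need not have a chart on all its points, so we have to reconstruct as
much of one as we can.

\subsection{Addresses}

Let $X$ be a consistent system. When a chart is under discussion, we write $x$
for $h(x)$. We begin with a single track and leave it out of the notation.

Some points are given an \emph{address of length $i$}, which is a word in
$\Sigma^i$. The definition is by induction on $i$. Every point $x$ has an
address of length $1$, namely the first letter recorded in the label of
$(x,x)$. We say that $y$ \emph{splits from $x$ at $i$} if both have addresses
of length $i$, and these differ in the last letter and nowhere else. Suppose
that $x$ has address $u$ of length $i$, that some $y$ splits from $x$ at $i$,
and that the next letter in the label of $(x,y)$ is $\sigma\ne\bot$. Then
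$u\sigma$ is the address of $x$ of length $i+1$. In all other cases $x$ has no
address of that length.

Part~2 of the next lemma shows that $\sigma$ does not depend on $y$. The lemma
is proved along with the definition.

\begin{lem}\label{lem:address}
Suppose that $y$ splits from $x$ at $i$, and that $u\sigma$ is the address of
$x$ of length $i$.
\begin{enumerate}
\item The label of $(x,y)$ says that $s$ is finite and has the parity of $i$,
that the state is $\st(u)$ and that the current letter is $\sigma$.
\item If $y'$ also splits from $x$ at $i$, there is a point $z$ such that
$s(x,y)=s(x,y')$ in every chart whose domain contains $x,y,y',z$.
\item If $i>1$ and $z$ splits from $x$ at $i-1$, then $s(x,y)=s(x,z)+1$ in
every chart whose domain contains $x,y,z$.
\end{enumerate}
\end{lem}

\begin{proof}
Charts preserve first letters, so for $i=1$ we have $s(x,y)=1$ in every chart.
This gives parts~1 and~2.

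Let $i>1$, and let $u\sigma'$ be the address of $y$. Since $x$ has an address
of length $i$, some point splits from $x$ at $i-1$. Let $z$ be any such point.
It also splits from $y$ at $i-1$. By part~2 for $i-1$, there is a chart with
$s(x,z)=s(y,z)=J$ for some $J$. By part~1 for $i-1$, the words $x$ and $y$
have the same letter at position $J$, and the state after that position is
$\st(u)$. By the definition of addresses, their letters at position $J+1$ are
$\sigma$ and $\sigma'$. So $s(x,y)=J+1$ in this chart, and part~1 follows.

Now take any chart containing $x,y,z$. For three words, the least of
$s(x,y)$, $s(x,z)$ and $s(y,z)$ is attained at least twice. By part~1,
$s(x,y)$ differs in parity from the other two. Hence $s(x,z)=s(y,z)<s(x,y)$.
The next letters $\sigma$ and $\sigma'$ differ, so $s(x,y)=s(x,z)+1$. This is
part~3, and applying it to $y$ and to $y'$ gives part~2.
\end{proof}

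Thus a chart need not put a split at the right position, but it does get
differences of $0$ and $1$ right. This is enough to check the action of
$\Gamma$ and the run of the machine.

\begin{lem}\label{lem:edge}
Let $\gamma\in\Gamma^\pm$ act on our track by $g$. Let $(x,x')$ be a
$\gamma$-edge, where $x$ has address $u$ of length $i$. Suppose that for every
$j<i$ the source of some $\gamma$-edge splits from $x$ at $j$. Then $x'$ has
address $g(u)$.
\end{lem}

\begin{proof}
For $i=1$, take a chart on $\{x,x'\}$. For $i>1$, write $u=v\sigma$ and let
$(y,y')$ be a $\gamma$-edge such that $y$ splits from $x$ at $i-1$. A point
that splits from $x$ at $j<i-1$ also splits from $y$ at $j$. So the induction
hypothesis applies to both edges. It shows that $x'$ has address $g(v)$ and
that $y'$ splits from $x'$ at $i-1$.

In a chart on $\{x,y,x',y'\}$ we have $s(x',y')=s(x,y)=J$ for some $J$. By
Lemma~\ref{lem:address}, the state of $x$ after position $J$ is $\st(v)$, and
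its next letter is $\sigma$. So the letter of $x'$ at position $J+1$ is the
last letter of $g(v\sigma)$. This is the next letter in the label of
$(x',y')$.
\end{proof}

From now on we use both tracks. A point with addresses of length $i$ on both
has a \emph{full address} in $\Omega_i$. To split at $(i,j)$ is to split at
$i$ on track~1 and at $j$ on track~2.

\begin{lem}\label{lem:run}
Let $x$ have a full address of length $i$. Suppose that for each $j\le i$
there are points $y_j$ and $z_j$ that split from $x$ at $(j,j)$ and at
$(r(j),j)$ respectively. Then one of the following holds:
\begin{enumerate}
\item $x$ has a full address of length $i+1$;
\item $i\in S$, and every point with the same full address of length $i$ is
tied with $x$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction on $j\le i$ that the label of $(x,y_j)$ says $s_1=s_2$,
with machine letter $\omega_j$, and that the label of $(x,z_j)$ says
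$s_1=\rho(s_2)$. For $j=1$ this holds because every frame has $w_1=\omega_1$
and $\rho(1)=1$.

Let $j<i$. We use a chart on the six points
$x,\ y_j,\ z_j,\ y_{r(j)},\ y_{j+1},\ z_{j+1}$. Below we make six comparisons
by Lemma~\ref{lem:address}. Each needs at most one further point, and we
include these points in the chart, which then has at most $12$.

By induction, $s_1(x,y_j)=s_2(x,y_j)=J$ for some $J$ with $w_J=\omega_j$.
Comparing $z_j$ with $y_j$ on track~2 gives $s_2(x,z_j)=J$, and so
$s_1(x,z_j)=\rho(J)$. Comparing $y_{r(j)}$ with $z_j$ on track~1 gives
$s_1(x,y_{r(j)})=\rho(J)$. Hence $w_{\rho(J)}=\omega_{r(j)}$, by induction.
The other four comparisons give
\begin{gather*}
 s_1(x,y_{j+1})=s_2(x,y_{j+1})=s_2(x,z_{j+1})=J+1,\\
 s_1(x,z_{j+1})=\rho(J)+r(j+1)-r(j).
\end{gather*}
In particular $J$ is not the last position of the frame, so it is correct. As
$(w_{\rho(J)},w_J)=(\omega_{r(j)},\omega_j)$, we get $w_{J+1}=\omega_{j+1}$
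and $\rho(J+1)=\rho(J)+r(j+1)-r(j)$. This completes the induction.

The label of $(x,y_i)$ says $s_1=s_2$, so its two next letters are either both
in $\Sigma$ or both $\bot$. In the first case, alternative~1 holds. In the
second, in every chart $s_1(x,y_i)=s_2(x,y_i)$ is the last position of the
frame. The machine letter $\omega_i$ is therefore marked, and $i\in S$. Let
$x'$ have the same full address as $x$. Both split from $y_i$ at $(i,i)$. By
Lemma~\ref{lem:address} there is a chart in which, on each track, $x$ and $x'$
agree with $y_i$ before the last position and have the same last letter. They
are equal in this chart, and hence tied.
\end{proof}

\subsection{Systems with many edges}

The last two lemmas require a split at every level. The next one says that few
addresses miss a split, with a bound that does not grow with the number of
levels.

Let $O\subseteq\Omega_i$ and let $\varphi:[i]\to[i]$ be non-decreasing. Call
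$u\in O$ \emph{$\varphi$-lonely in $O$} if, for some $j\in[i]$, there is no
$v\in O$ with $s_1(u,v)=\varphi(j)$ and $s_2(u,v)=j$.

\begin{lem}\label{lem:lonely}
The $\varphi$-lonely elements of $O$ form a set of measure at most $2/q$.
\end{lem}

\begin{proof}
The \emph{$j$-cell} of $u$ is the set of elements of $\Omega_i$ that agree
with $u$ before position $\varphi(j)$ on track~1 and before position $j$ on
track~2. As $\varphi$ is non-decreasing, any two cells are nested or disjoint.
If $j$ witnesses that $u$ is lonely, then every element of $O$ in the $j$-cell
of $u$ agrees with $u$ at position $\varphi(j)$ of track~1 or at position $j$
of track~2. So $O$ occupies at most a fraction $2/q$ of this cell. The maximal
cells with this property are disjoint, and they cover the lonely elements.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $1\le d<\ell$ be integers with $S\cap(d,\ell]=\emptyset$. Let $X$ be a
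consistent system in which, for every $\gamma\in\Gamma$, the $\gamma$-edges
form a partial injection defined on at least $7|X|/8$ points. If
$|X|<q^{2\ell}/16$, then at least $|X|/6$ of the points lie in at most
$2q^{2d}$ classes of tied points.
\end{thm}

\begin{proof}
Let $Z$ be the set of points $x$ that, for some $i\le d$, have a full address
of length $i$ shared only by points tied with $x$. Then $Z$ meets at most
$\sum_{i\le d}q^{2i}\le2q^{2d}$ classes. We assume $|Z|<|X|/6$ and show that
$|X|\ge q^{2\ell}/16$.

Counting $\gamma$-edges for all $\gamma\in\Gamma$, the number of edges inside
$X\setminus Z$ is at least $|\Gamma|(7|X|/8-2|Z|)>|\Gamma||X|/2$. Repeatedly
delete a point incident with at most $|\Gamma|/2$ of the remaining edges. We
are left with a non-empty set $Y\subseteq X\setminus Z$ in which every point
is the source of a $\gamma$-edge inside $Y$ for at least a quarter of the
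$\gamma\in\Gamma^\pm$.

Addresses are always those defined in $X$. Let $O_i\subseteq\Omega_i$ be the
set of full addresses of length $i$ of points of $Y$. We claim that
\[
 \mu(O_i)\ge 1/16\qquad\text{for }1\le i\le\ell .
\]
The case $i=\ell$ proves the theorem.

We have $\mu(O_1)\ge q^{-2}$. By Lemma~\ref{lem:edge}, we can apply
Lemma~\ref{lem:mix} with $W=O=O_1$ and $\beta=1/4$. This gives
$\mu(O_1)\ge1/4-1/100$.

Suppose the claim holds for some $i<\ell$. For $\gamma\in\Gamma^\pm$, let
$O_{i,\gamma}$ be the set of full addresses of length $i$ of sources of
$\gamma$-edges inside $Y$. Call $u\in O_i$ \emph{good} if
\begin{itemize}
\item it is neither $\mathrm{id}$-lonely nor $r$-lonely in $O_i$, and
\item it is an $\mathrm{id}$-lonely element of $O_{i,\gamma}$ for at most an
eighth of the $\gamma\in\Gamma^\pm$.
\end{itemize}
By Lemma~\ref{lem:lonely} and Markov's inequality, the first condition fails
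on a set of measure at most $4/q$, and the second on a set of measure at most
$16/q$. The good addresses therefore have measure at least $1/16-20/q>1/32$.

For each good $u$, choose a point $x\in Y$ with full address $u$.
Lemma~\ref{lem:run} applies to $x$. Its second alternative would give
$i\in S$, hence $i\le d$ and $x\in Z$. So $x$ has a full address $u'$ of
length $i+1$. The set $W$ of the addresses $u'$ obtained in this way has
measure at least $1/(32q^2)$ in $\Omega_{i+1}$.

For at least an eighth of the $\gamma\in\Gamma^\pm$, the point $x$ is the
source of a $\gamma$-edge inside $Y$ and $u$ is not $\mathrm{id}$-lonely in
$O_{i,\gamma}$. For these $\gamma$, Lemma~\ref{lem:edge}, applied on both
tracks, gives $\gamma(u')\in O_{i+1}$. By Lemma~\ref{lem:mix},
\[
 \mu(O_{i+1})\ge\frac18-\frac{\sqrt{32}}{100}>\frac1{16}. \qedhere
\]
\end{proof}

\subsection{Counting graphs}

Consider a graph in $\calC$. A line with $\nu$ vertices has at most
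$K(c-1)\nu/2$ sparse edges. We call it \emph{full} if $\nu>0$ and it has at
least $(1-\theta)K(c-1)\nu/2$ of them.

\begin{lem}\label{lem:full}
A full line has a set $X$ of pairwise disjoint probes that cover at least half
of its vertices, such that for each $\gamma\in\Gamma$ the $\gamma$-edges in
$X$ contain a partial injection defined on at least $7|X|/8$ probes.
\end{lem}

\begin{proof}
By K\H{o}nig's edge colouring theorem, the edges of each sparse pair $e$
contain a matching $M_e$ with at least a fraction $1/K$ of them. Call a vertex
\emph{exposed} if it is missed by $M_e$ for some sparse pair $e$ containing
its role. The number of exposed vertices is at most
\[
 (c-1)\nu-2\sum_e|M_e|\le\theta(c-1)\nu\le\frac{\nu}{100c^2}.
\]

Take the union of the matchings $M_e$ for $e\in T$. A path in this graph
projects to a walk in $T$ that never backtracks, so each component has at most
one vertex of each role. A component with no exposed vertex is a probe. Let
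$X$ be the set of components that are probes. At most $\nu/(50c)$ vertices lie
outside them. In particular they cover at least half the vertices, and
$|X|\ge\nu/(4c)$.

If $e$ is the pair assigned to $\gamma$, then $M_e$ induces a partial
injection on $X$ that consists of $\gamma$-edges. It is undefined at a probe
only if the relevant vertex of the probe is exposed, or is matched to a vertex
outside the probes. This happens for at most
$\nu/(100c^2)+\nu/(50c)\le3\nu/(100c)<|X|/8$ probes.
\end{proof}

\begin{lem}\label{lem:gap}
Let $1\le d<\ell$ be integers with $S\cap(d,\ell]=\emptyset$, and suppose that
\[
 48\,(4c)^D\,(2q^{2d})^t<n<q^{2\ell}/16 .
\]
Then every graph in $\calC_n$ has fewer than $(1-\theta/2)\kappa n$ sparse
edges.
\end{lem}

\begin{proof}
Suppose a graph has at least this many. Each vertex belongs to $D$ lines, and
each sparse edge to one. So the numbers of vertices of the full lines add up
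to at least $Dn/2$.

In each full line take the probes and partial injections of
Lemma~\ref{lem:full}. By (C2) they form a consistent system. By
Theorem~\ref{thm:rigid}, at least a sixth of these probes lie in at most
$N=2q^{2d}$ classes of tied probes. Number these classes. We say that the
vertices of their probes are \emph{pinned} in the direction of the line, and
give each such vertex the number of its class as its \emph{index} in that
direction. At least a twelfth of the vertices of the line are pinned.

In all, there are at least $Dn/24=2tn$ pairs of a vertex and a direction in
which it is pinned. Vertices pinned in fewer than $t$ directions account for
at most $tn$ of them. So at least $tn/D=n/48$ vertices are pinned in $t$ or
more directions. By (C3), such a vertex is determined by its colour, a set of
$t$ directions in which it is pinned, and its indices in those directions.
Hence $n/48\le(2c)^D\,2^D\,N^t$, contrary to the hypothesis.
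\end{proof}

\begin{thm}\label{thm:upper}
We always have $\limsup_n\xi_\calC(n)\le D+\kappa$. If $S$ is thin, then
\[
 \liminf_{n\to\infty}\xi_\calC(n)\le D+(1-\theta/2)\kappa .
\]
If $S$ is finite, this last bound holds for the upper limit as well.
\end{thm}

\begin{proof}
There are $2^{O(n)}$ colourings of $[n]$. Each colour lies in $D$ dense pairs,
so the chain graphs are determined by $D$ numbers in $[n]$ for each vertex. By
Proposition~\ref{prop:count}, at most $n^{(D+\beta+o(1))n}$ members of
$\calC_n$ have at most $\beta n$ sparse edges. Taking $\beta=\kappa$ gives the
first statement.

It remains to see when Lemma~\ref{lem:gap} allows us to take
$\beta=(1-\theta/2)\kappa$. If $S$ is thin, there are infinitely many powers
$d$ of $2t$ with $S\cap(d,2td]=\emptyset$. For all large such $d$, the lemma
applies with $\ell=2td$ and $n=q^{3td}$. If $S$ is finite, fix $d\ge1$ with
$S\subseteq[d]$. Then $\ell$ is unrestricted, and the lemma applies to all
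large $n$.
\end{proof}

\section{Removing the colours}\label{sec:colours}

Call a colour \emph{even} or \emph{odd} according to the number of its
coordinates that are among $R_1,\dots,R_c$. Every edge of a graph in $\calC$
joins an even colour to an odd one. So pairs of vertices of equal parity are
free to record the colouring. We do this with cliques on one side and
independent sets on the other. The proof that the resulting class is finitely
defined follows the sunflower arguments used for generalised split graphs;
see~\cite{GKL02}.

\begin{lem}\label{lem:uncolour}
From the queue machine and $K$ one can compute a finite list of forbidden
induced subgraphs for a class $\calP'$ of graphs with
$\xi_{\calP'}(n)=\xi_\calC(n)+o(1)$.
\end{lem}

\begin{proof}
Let $p$ be the number of colours, and let $\calC$ be $R$-local with $R\ge2$.
Given $G\in\calC$, join two vertices of even colours if their colours are
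equal, join two vertices of odd colours if their colours differ, and then
forget the colours. Let $\calP'$ be the class of graphs so obtained. It is
hereditary, and $|\calC_n|/p^n\le|\calP'_n|\le|\calC_n|$. Call a colouring of
a graph \emph{valid} if it exhibits the graph as a member of $\calP'$. A
colouring is valid exactly when its restrictions to sets of at most $R$
vertices are.

Let $\chi$ and $\chi'$ be valid colourings of one graph. An even colour class
is a clique and an odd one is an independent set, so at most $p^2$ vertices
get colours of different parity under $\chi$ and $\chi'$. Among the other
vertices, adjacency determines whether two of equal parity have the same
colour. So there is a permutation $\pi$ of the colours with
$\chi'=\pi\circ\chi$ on all but at most $p^2$ vertices.

Now let $H$ be a minimal graph outside $\calP'$. It suffices to give a
computable bound on its order. For each vertex $v$ choose a valid colouring
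$\chi_v$ of $H-v$, and fix a vertex $v_0$. For each $v\ne v_0$ there are a
permutation $\pi_v$ and a set $A_v$ of at most $p^2+2$ vertices, containing
$v$ and $v_0$, such that $\chi_v=\pi_v\circ\chi_{v_0}$ outside $A_v$. Any one
set occurs as $A_v$ at most $p^2+2$ times.

Suppose the order of $H$ exceeds a suitable computable function of $p$ and
$R$. By the sunflower lemma~\cite{ER60} and the pigeonhole principle, there
are a set $A$ and $R+1$ vertices $v\notin A$ such that their sets $A_v$ meet
pairwise in exactly $A$, their permutations $\pi_v$ all equal one permutation
$\pi$, and their colourings $\chi_v$ agree on $A$. Colour $A$ in this common
way, and colour the rest of $H$ by $\pi\circ\chi_{v_0}$. Any set of at most
$R$ vertices misses $A_v\setminus A$ for one of the chosen $v$, and on that
set our colouring is $\chi_v$. So it is a valid colouring of $H$, which is a
contradiction.
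\end{proof}

\begin{thm}\label{thm:main}
Given a positive integer $b$ and an index of a recursively enumerable set $W$,
one can compute an integer $a$ and a finite list of forbidden induced
subgraphs for a class $\calP$ of graphs such that:
\begin{enumerate}
\item if $W$ is finite, then $\xi_\calP(n)$ tends to $a$;
\item if $W$ is infinite, then $\liminf_n\xi_\calP(n)=a$ and
$a+b\le\limsup_n\xi_\calP(n)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the queue machine of Proposition~\ref{prop:queue}. As $\theta$ and $D$ do
not depend on $K$, we can choose $K$ with $3\theta\kappa/8\ge D+b+1$. Let
$a=\lceil D+(1-\theta/2)\kappa\rceil$, so that $(1-\theta/8)\kappa\ge a+b$.

Let $\calP$ be the union of the class $\calP'$ of Lemma~\ref{lem:uncolour} and
the class of graphs of maximum degree at most $2a$. It is finitely defined,
and its forbidden subgraphs can be computed. By Proposition~\ref{prop:count},
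\[
 \xi_\calP(n)=\max\{a,\ \xi_\calC(n)\}+o(1).
\]
Both statements now follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

Taking any infinite $W$, we obtain the answer to our question.

\begin{cor}\label{cor:osc}
There is a class $\calP$ of graphs, defined by finitely many forbidden induced
subgraphs, for which $\log|\calP_n|/(n\log n)$ is bounded and has no limit.
The difference between its upper and lower limits can be made arbitrarily
large.
\end{cor}

Finiteness of a recursively enumerable set is a $\Sigma^0_2$-complete problem,
so Theorem~\ref{thm:main} also gives the following.

\begin{cor}\label{cor:und}
It is $\Sigma^0_2$-hard to decide, from a finite list of forbidden induced
subgraphs, whether the exponent of the class converges. No algorithm
approximates its upper limit within a fixed additive constant. Both statements
hold under the promise that the speed is $n^{O(n)}$.
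\end{cor}

\section{Conclusions and future work}

A finite list of forbidden induced subgraphs can select, by an arbitrary
computation, the sizes at which a class is rich. The regularity and
decidability known below the Bell number therefore do not extend to all speeds
of the form $n^{\Theta(n)}$. The constants in our construction are very large,
and we do not know the least exponent at which a finitely defined class can
oscillate.

Our classes have bounded exponent, while those of~\cite{BBW01} can oscillate
between factorial speeds and far greater ones. We have not settled whether a
finitely defined class can do this, or whether $\log\log|\calP_n|/\log n$ can
fail to converge for such a class. Our proof also makes essential use of
non-edges, through the chain graphs that carry the labels. It says nothing
about classes defined by finitely many forbidden subgraphs that need not be
induced.

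\begin{thebibliography}{ACFL16}

\bibitem[AKP21]{AKP21}
I.~Adler, N.~K\"ohler, and P.~Peng.
On testability of first-order properties in bounded-degree graphs.
In \emph{Proc.\ ACM-SIAM Symposium on Discrete Algorithms}, 2021.

\bibitem[Ale93]{Ale93}
V.~E. Alekseev.
On the entropy values of hereditary classes of graphs.
\emph{Discrete Math.\ Appl.}, 3:191--199, 1993.

\bibitem[ACFL16]{ACFL16}
A.~Atminas, A.~Collins, J.~Foniok, and V.~Lozin.
Deciding the Bell number for hereditary graph properties.
\emph{SIAM J.\ Discrete Math.}, 30:1015--1031, 2016.

\bibitem[BBW00]{BBW00}
J.~Balogh, B.~Bollob\'as, and D.~Weinreich.
The speed of hereditary properties of graphs.
\emph{J.\ Combin.\ Theory Ser.~B}, 79:131--156, 2000.

\bibitem[BBW01]{BBW01}
J.~Balogh, B.~Bollob\'as, and D.~Weinreich.
The penultimate rate of growth for graph properties.
\emph{European J.\ Combin.}, 22:277--289, 2001.

\bibitem[BBW05]{BBW05}
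J.~Balogh, B.~Bollob\'as, and D.~Weinreich.
A jump to the Bell number for hereditary graph properties.
\emph{J.\ Combin.\ Theory Ser.~B}, 95:29--48, 2005.

\bibitem[BT97]{BT97}
B.~Bollob\'as and A.~Thomason.
Hereditary and monotone properties of graphs.
In \emph{The Mathematics of Paul Erd\H{o}s II}, pages 70--78. Springer, 1997.

\bibitem[Bra19]{Bra19}
S.~Braunfeld.
The undecidability of joint embedding and joint homomorphism for hereditary
graph classes.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 21(2), 2019.

\bibitem[BS98]{BS98}
A.~M. Brunner and S.~Sidki.
The generation of $GL(n,\mathbb{Z})$ by finite state automata.
\emph{Internat.\ J.\ Algebra Comput.}, 8:127--139, 1998.

\bibitem[B\"uc60]{Buc60}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z.\ Math.\ Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem[DK17]{DK17}
A.~Dawar and E.~Kopczy\'nski.
Bounded degree and planar spectra.
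\emph{Logical Methods in Computer Science}, 13(4:6), 2017.

\bibitem[ER60]{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J.\ London Math.\ Soc.}, 35:85--90, 1960.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil.
Explicit constructions of linear-sized superconcentrators.
\emph{J.\ Comput.\ System Sci.}, 22:407--420, 1981.

\bibitem[GKL02]{GKL02}
A.~Gy\'arf\'as, A.~E. K\'ezdy, and J.~Lehel.
A finite basis characterization of $\alpha$-split colorings.
\emph{Discrete Math.}, 257:415--421, 2002.

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial, and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull.\ Amer.\ Math.\ Soc.}, 43:439--561, 2006.

\bibitem[Mar73]{Mar73}
G.~A. Margulis.
Explicit constructions of expanders.
\emph{Problemy Peredachi Informatsii}, 9(4):71--80, 1973.

\bibitem[SZ94]{SZ94}
E.~R. Scheinerman and J.~Zito.
On the size of hereditary classes of graphs.
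\emph{J.\ Combin.\ Theory Ser.~B}, 61:16--39, 1994.

\end{thebibliography}

\end{document}
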